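# Min-wise Hashing and Bottom-k Sampling with Minimal Certifiable Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hash function is min-wise with error $\delta$ if each key of any set $X\subseteq[N]$ gets the smallest hash value with probability $(1\pm\delta)/|X|$. For polynomially small $\delta$, a seed of $O(\log N)$ bits suffices by the probabilistic method, but the best explicit constructions use $O(\log N\log\log N)$ bits. The best pseudorandom generators for combinatorial rectangles have the same extra factor.

We show that no construction with a sum-of-squares correctness proof of moderate size can remove this factor, and we determine the whole trade-off. With $L=\log(1/\delta)$, the shortest seed that admits a proof of weight $2^d$ has length
$$\Theta\big(\log N+L\log(2+L/\log d)\big).$$
Thus a logarithmic seed with polynomially small error needs proofs of weight $\exp(N^{\Omega(1)})$. The lower bound holds for every hash family, explicit or not, and it extends to generators for rectangles.

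Our matching construction also covers bottom-$k$ samples. With polynomially small error, it has the optimal seed length $O(k\log N)$ already for $k\ge\log\log N$. Previously this was known for $k=\Omega(\log N)$.

## 1 Introduction

Large sets are commonly compared through hash-based samples. We order the universe $[N]$ by a random hash function and represent a set $X$ by its first $k$ keys, the *bottom-$k$ sample* $S_k(X)$. The case $k=1$ is the min-wise hashing of Broder et al. [3]. If all keys of a set are equally likely to come first, then two sets get the same sample with probability equal to their Jaccard similarity. Everyone who samples has to store the same hash function, so we want it to have a short seed.

Formally, a *family with seed length $r$* assigns an ordering of $[N]$ to each seed in $\{0,1\}^r$. It is *$(k,\delta)$-min-wise* if, for all $Y\subseteq X\subseteq[N]$ with $1\le |Y|=\ell\le k$,
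$$\Pr[S_\ell(X)=Y]=(1\pm\delta)\Big/\binom{|X|}{\ell}.\tag{1}$$
Throughout, $N$ is sufficiently large, $\log$ has base 2, and $L=\log(1/\delta)$.

**Limited independence and short seeds.** Thorup [19] showed that 2-independence gives bottom-$k$ estimates the right order of expected error. Making the sample nearly unbiased, as in (1), is more expensive. For $k=1$, independence $\Theta(L)$ is sufficient [13] and necessary [16], which costs $\Theta(\log^2N)$ bits for polynomially small $\delta$.

Saks et al. [17] got down to $O(\log^{3/2}N)$ bits using generators for combinatorial rectangles. Gopalan and Yehudayoff [9], building on [8], got $O(\log N\log\log N)$. Chen, Huang and Li [5] reached $O(\log N)$ bits, but with error $2^{-O(\log N/\log\log N)}$. Both of the last two results spend about $L\log L$ bits, whereas a random family needs only $O(\log N+L)$.

For larger $k$, the problem was studied in [7]. Seed length $O(k\log N)$ is known with the error of [5] for polylogarithmic $k$. With polynomially small error it is known for $k=\Omega(\log N)$, since Wang [20] showed that $O(k+L)$-independence suffices; see also [6].

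The factor $\log L$ cannot be explained by a lower bound on all families, for a random family avoids it. We show that it is the price of being able to *prove* that a given family works.

**Certificates.** Describe $X$ by its indicator vector $x\in\{0,1\}^N$. A *conjunction* is a product of literals $x_i$ and $1-x_i$, and its *width* is the number of literals. For a function $g$, let $\|g\|$ be the least value of $\sum_j|c_j|$ over all ways of writing $g=\sum_jc_jC_j$ with conjunctions $C_j$. A *certificate* for $f\le f'$ on a domain $\mathcal X\subseteq\{0,1\}^N$ is an identity
$$f'-f=\sum_jg_j^2\qquad\text{on }\mathcal X.$$
Its *weight* is $\sum_j\|g_j\|^2$. This is the sum-of-squares proof system, measured by the total size of the coefficients.

For fixed $Y$, the probability in (1) is a polynomial $p_Y(x)$. It is the average over seeds of $\prod(1-x_i)$, where $i$ ranges over the keys outside $Y$ that precede the last key of $Y$. A family *has certificates of weight $2^d$* if, for every $Y$ and $n$, both inequalities in (1) have such a certificate on the domain $\{X\supseteq Y,\ |X|=n\}$.

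A certificate may depend arbitrarily on the family. Facts about the family, such as its independence, its bias, or the eigenvalues of a graph, therefore come for free. We pay only for reasoning about the unknown set $X$. Moment bounds, inclusion–exclusion, Cauchy–Schwarz, spectral bounds and hybrid arguments are the usual sources of light certificates. At the other extreme, weight $2^{O(N)}$ lets us list all sets.

**Results.** Our main result gives the seed length for each weight.

**Theorem 1.** *Let $1/N\le\delta\le1/2$, $1\le k\le\log N$ and $d\ge\log^{100}N$. The least seed length of a $(k,\delta)$-min-wise family with certificates of weight $2^d$ is*
$$\Theta\big(k\log N+L\log(2+L/\log d)\big).$$

For $k=1$ and $\delta=N^{-\Omega(1)}$, this is $\Theta(\log N\log\log N)$ all the way up to $d=2^{\log^{0.99}N}$. It becomes $O(\log N)$ only when $d=N^{\Omega(1)}$. The lower bound also holds for sum-of-squares proofs of degree $d$, or with $2^d$ distinct conjunctions, whatever their coefficients.

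At the light end of the trade-off, our family is explicit.

**Theorem 2.** *For $1/N\le\delta\le1/2$ and $1\le k\le\log N$, there is a $(k,\delta)$-min-wise family with seed length $r=O(k\log N+L\log L)$ and certificates of weight $2^{O(\log^3N)}$. Its hash values are computable in time $\mathrm{poly}(N)$ and space $O(r)$.*

For $k\ge\log\log N$, this seed length is optimal among all families, with or without certificates. Both theorems extend to $\delta=N^{-O(1)}$: enlarge the universe for the upper bound, and weaken $\delta$ for the lower bound.

Next consider a generator $G:\{0,1\}^r\to[m]^n$ for combinatorial rectangles. We describe a rectangle by the indicators $x_{i,c}$ of its sides, so it is hit with probability $\mathsf E\prod_ix_{i,G_i}$. We ask for certificates that this is within $\delta$ of the volume, allowing separate certificates for each choice of side sizes.

**Theorem 3.** *There is a constant $c>0$ such that the following holds. Let $m\ge1/\delta$, $d\ge L$ and $K=\min\{n,\lfloor cL/\log d\rfloor\}\ge256$. Every generator for rectangles in $[m]^n$ with error $\delta$ and certificates of weight $2^d$ has seed length at least $(L/16)\log K$.*

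Take $m=\mathrm{poly}(1/\delta)$ and $d=\mathrm{poly}(L)$. The bound then meets the seed length $O(L\log n)$ of Impagliazzo, Nisan and Wigderson [12] for $n\le L$. It meets the $O(L\log L)$ of [9] for $L\le n\le\mathrm{poly}(1/\delta)$.

**Scope.** We do not rule out an explicit family with a logarithmic seed and polynomially small error. We show that its analysis must use something that sum-of-squares cannot do cheaply, such as linear algebra over finite fields applied to the input set. We do not claim that every published analysis translates into a light certificate. Also, our construction is optimized for seed length and is much slower to evaluate than polynomial hashing.

The closest earlier barriers that we know concern a particular method: the use of independence alone [16], or the spectral analysis of one generator [11]. Our lower bounds assume nothing about how the family is built.

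**Techniques.** Each seed selects the set of its first $K$ keys. There are $\log K$ scales of subset sizes and only $r$ bits of seed. So at some scale, a constant fraction of a subset determines the rest up to $O(r/\log K)$ bits. From this we show that *any* list of $2^r$ sets contains an expanding set system that accounts for roughly a $2^{-O(r/\log K)}$ fraction of the list.

On an expanding system, sum-of-squares cannot exclude an input that looks random but has even parity on every set. This part is due to Grigoriev [10] and Schoenebeck [18]. Such an input would bias the sample, so we need $2^{-O(r/\log K)}\lesssim\delta$.

To find the scale we use an extremal choice like those in sunflower arguments [2]. To get expansion with only a constant loss in the exponent, we use the maximum adjacency ordering of Nagamochi and Ibaraki [14].

The upper bound follows the scheme of gradually increasing independence from [4, 8, 9]. The new points are an analysis that yields certificates, and a dependence on $k$ that is paid once instead of once per level.

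## 2 The lower bound

We will prove the following.

**Proposition 4.** *There is a constant $c>0$ such that the following holds. Let $\delta\ge1/N$, $d\ge\log N$ and $K=\lfloor cL/\log d\rfloor\ge256$. A $(1,\delta)$-min-wise family with certificates of weight $2^d$ has seed length $r\ge(L/16)\log K$.*

This gives the lower bound in Theorem 1. Indeed, every $k$-set must be $S_k([N])$ for some seed, so $r\ge\log\binom Nk=\Omega(k\log N)$. If $K<256$, the second term of the theorem is $O(L)=O(\log N)$. Otherwise it is $O(L\log K)$.

The heart of the proof is a statement about arbitrary set systems.

**Lemma 5.** *Let $\mathcal T$ be a nonempty list of at most $2^r$ sets of size $K\ge256$, where $r\ge1$, and let $t\ge2$. There is a family $\mathcal F$ of sets such that:*

*(i) for $u\le t$, the symmetric difference of any $u$ distinct members of $\mathcal F$ has at least $8u$ elements;*

*(ii) at least a fraction $2^{-8r/\log K}(Kt)^{-2K}$ of the entries of $\mathcal T$ contain a member of $\mathcal F$.*

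We prove the lemma in the next two subsections.

### 2.1 Finding the scale

Let $\deg(A)$ be the number of entries of $\mathcal T$ that contain $A$. Put $\Delta=2r/\log K$, so that $2^r=K^{\Delta/2}$. For each entry $T$, choose a nonempty subset $S\subseteq T$ maximizing
$$\deg(S)\,|S|^\Delta,$$
and call it the *core* of $T$.

Comparing $S$ with $T$ gives $2^r|S|^\Delta\ge K^\Delta$, so $|S|\ge\sqrt K\ge16$. Comparing $S$ with a nonempty $A\subseteq S$ gives $\deg(S)\ge\deg(A)(|A|/|S|)^\Delta$.

Fix a size $s$ shared by the cores of at least a $1/K$ fraction of the entries, and let $\mathcal S$ be the set of cores of this size. Each entry has $2^K$ subsets, so $\sum_{S\supseteq A}\deg(S)\le2^K\deg(A)$. Hence, for every nonempty $A$,
$$\#\{S\in\mathcal S\mid S\supseteq A\}\le2^K(s/|A|)^\Delta.\tag{2}$$

### 2.2 An expanding subfamily

Put $\kappa=\lfloor s/4\rfloor\ge s/5$. The *overlap* of a nonempty $\mathcal G\subseteq\mathcal S$ is
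$$\mathrm{ov}(\mathcal G)=s|\mathcal G|-\Big|\bigcup\mathcal G\Big|.$$
We call $\mathcal G$ *crowded* if $\mathrm{ov}(\mathcal G)>\kappa(|\mathcal G|-1)$. A single set is not crowded. We will show that minimal crowded families are so few that random sampling can remove them.

**Ordering a crowded family.** Let $\mathcal G$ be an inclusion-minimal crowded family with $u$ members, and let $S_1$ be any one of them. Order the rest greedily: $S_i$ is a remaining member having the largest intersection with $S_1\cup\dots\cup S_{i-1}$. Let $A_i$ be this intersection and $a_i=|A_i|$. We claim that all $a_i$ are positive and that
$$\prod_{i=2}^u(s/a_i)\le16^{u-1}.\tag{3}$$

Fix an integer $j\ge0$, and suppose that exactly $b\ge1$ of the $a_i$ are at most $j$. Cut the sequence just before each of these $S_i$, obtaining blocks $\mathcal G_0,\dots,\mathcal G_b$. No block is crowded, so
$$\mathrm{ov}(\mathcal G)-\sum_h\mathrm{ov}(\mathcal G_h)>\kappa(u-1)-\kappa(u-b-1)=\kappa b.$$
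The left side is the sum, over the blocks, of the number of points that the block shares with earlier blocks. By the greedy choice, every set after a cut has at most $j$ points in the union of the sets before that cut. The left side is therefore at most $j(u-1)$.

Thus, for each $j\ge0$, at most a fraction $j/\kappa$ of the $a_i$ are at most $j$. In particular none is zero. Moreover, the average of $\log a_i$ is at least the average of $\log1,\dots,\log\kappa$, which is at least $\log(\kappa/e)\ge\log(s/16)$. This proves (3).

**Counting.** Given $S_1$, we specify $\mathcal G$ by first giving the sizes $a_2,\dots,a_u$, and then giving $A_2,S_2,A_3,S_3,\dots$ in turn. There are at most $K^{u-1}$ size vectors. If $u\le t$, there are at most $(Kt)^K$ choices for each $A_i$, and (2) bounds the choices for $S_i$. By (3), the number of minimal crowded families of size $u\le t$ containing $S_1$ is at most $\Gamma^{u-1}$, where
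$$\Gamma=K(Kt)^K2^K16^\Delta.$$

**Sampling.** Sample each member of $\mathcal S$ independently with probability $1/(3\Gamma)$. Delete every set that lies in a fully sampled minimal crowded family of size at most $t$, and let $\mathcal F$ be what remains.

Given that a set is sampled, it is deleted with probability at most $\sum_{u\ge2}3^{-(u-1)}=1/2$. So for some outcome, at least a fraction $1/(6K\Gamma)$ of the entries have their core in $\mathcal F$. Since $16^\Delta=2^{8r/\log K}$, this gives (ii).

Any $u\le t$ members of $\mathcal F$ have overlap at most $\kappa u\le su/4$. The number of points that they cover exactly once is at least $su$ minus twice the overlap, hence at least $su/2\ge8u$. This gives (i) and completes the proof of Lemma 5. ∎

### 2.3 A fake expectation

We now recall the construction from [10, 18]. Let $\mathcal F$ be a family of subsets of $V$ satisfying (i), with $t$ even. Let $\mathcal C$ consist of the symmetric differences of at most $t/2$ members of $\mathcal F$, including $\emptyset$. For signs $\xi\in\{\pm1\}^V$, write $\xi_A=\prod_{i\in A}\xi_i$. Define a linear functional on all functions of $\xi$ by
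$$\widetilde{\mathsf E}\,\xi_A=[A\in\mathcal C].$$

**Lemma 6.** *(a) $|\widetilde{\mathsf E}\,C|\le1$ for every conjunction $C$ of literals $(1\pm\xi_i)/2$. (b) $\widetilde{\mathsf E}\,g^2\ge0$ for every $g$ of degree at most $t$. (c) No two members of $\mathcal C$ differ in exactly two points.*

**Proof.** The coefficients of a conjunction in the basis $\xi_A$ have absolute values summing to 1, which gives (a). Part (c) follows from (i).

For (b), consider sets of size at most $t$, and write $A\sim B$ if $A\triangle B\in\mathcal C$. If $A\sim B\sim A'$, then $A\triangle A'$ is the symmetric difference of some $u\le t$ distinct members of $\mathcal F$. By (i), $8u\le2t$, so $A\sim A'$. Thus $\sim$ is an equivalence relation. The matrix $(\widetilde{\mathsf E}\,\xi_A\xi_B)$ then consists of all-ones diagonal blocks, and is positive semidefinite. ∎

### 2.4 Min-wise hashing

We now prove Proposition 4. Put $\nu=\lfloor N/4\rfloor$, $n=2\nu$ and $t=100\lceil d\rceil$. For every key $y$, fix a certificate for $p_{\{y\}}\le(1+\delta)/n$ on sets of size $n$. Write each of its functions $g_j$ as a combination of conjunctions attaining $\|g_j\|$.

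**A random restriction.** Partition $[N]$ at random into sets $Y,V,V'$ of size $\nu$ and a remainder $O$. We put the keys of $Y$ in $X$ and keep the keys of $O$ out of $X$.

Call a conjunction *wide* if its width exceeds $t$. It then has at least $t/2$ literals of the same sign, so it survives the restriction with probability at most $(4/5)^{t/2}$. Let $w_j$ be the sum of the absolute coefficients of the surviving wide conjunctions in $g_j$. Let $\eta=\sum\|g_j\|w_j$, summed over all $N$ certificates. Then
$$\mathsf E\,\eta\le N2^d(4/5)^{t/2}\le2^{-14d}\le\delta\,5^{-K-1}/2.$$

Call a seed *good* if its first $K$ keys are in $V$ and its next key is in $Y$. Each seed is good with probability at least $5^{-K-1}$, while $\Pr[\eta>\delta]\le5^{-K-1}/2$. We can therefore fix a partition for which $\eta\le\delta$ and at least a fraction $5^{-K-1}/2$ of the seeds are good.

Apply Lemma 5 to the list of the first $K$ keys of the good seeds. Let $\widetilde{\mathsf E}$ be the resulting functional on $\{\pm1\}^V$.

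**Keeping the size fixed.** For a bijection $\sigma:V'\to V$, substitute
$$x_i=(1-\xi_i)/2\quad(i\in V),\qquad x_i=(1+\xi_{\sigma(i)})/2\quad(i\in V').$$
Every $\xi$ now gives a set $X\supseteq Y$ of size exactly $n$. Let $F_\sigma(\xi)=\sum_{y\in Y}p_{\{y\}}(x)$ be the probability that the first key of $X$ is in $Y$. By (1), we have $F_\sigma(\xi)\ge(1-\delta)/2$ for all $\xi$.

After the substitution, the certificates for $y\in Y$ are identities on all of $\{\pm1\}^V$. Let $g_j'$ be $g_j$ without its wide conjunctions. Then $g_j^2=g_j'^2+(g_j-g_j')(g_j+g_j')$, so Lemma 6 gives $\widetilde{\mathsf E}\,g_j^2\ge-2\|g_j\|w_j$. Adding up the certificates, we get
$$\widetilde{\mathsf E}\,F_\sigma\le(1+\delta)/2+2\eta\le\mathsf E_\xi F_\sigma+3\delta,\tag{4}$$
where $\mathsf E_\xi$ is the uniform average.

**The fake bias.** For a seed, let $T$ be the set of keys of $V\cup V'$ that precede the first key of $Y$. Then
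$$F_\sigma=\mathsf E_{\rm seed}\Big[2^{-|T|}\sum_{A\subseteq T\cap V}\ \sum_{B\subseteq T\cap V'}(-1)^{|B|}\,\xi_{A\triangle\sigma(B)}\Big].\tag{5}$$
We apply $\widetilde{\mathsf E}$ and average over a uniformly random $\sigma$. Note that $\mathcal F$ does not depend on $\sigma$.

First consider a term with $B\ne\emptyset$. Reveal $\sigma$ on all but one key of $B$. The last image is uniform among $\nu-|B|+1$ keys, and by Lemma 6(c) at most one of them makes $A\triangle\sigma(B)\in\mathcal C$. For a uniformly random $B\subseteq T\cap V'$, the number $\nu-|B|$ dominates $\mathrm{Bin}(\nu,1/2)$. So these terms contribute in absolute value at most
$$\mathsf E\big[1/(1+\mathrm{Bin}(\nu,1/2))\big]\le2/\nu.$$
The same bound holds for $\mathsf E_\xi$, which is the case $\mathcal C=\{\emptyset\}$.

Now consider the terms with $B=\emptyset$. The term $A=\emptyset$ is the same under $\widetilde{\mathsf E}$ and $\mathsf E_\xi$. All others are zero under $\mathsf E_\xi$ and nonnegative under $\widetilde{\mathsf E}$. A good seed whose set $T$ contains a member of $\mathcal F$ gains at least $2^{-K}$. With (4) and Lemma 5(ii), we conclude that
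$$\tfrac12\,5^{-K-1}\,2^{-K}(Kt)^{-2K}\,2^{-8r/\log K}\le3\delta+4/\nu\le23\delta.$$
Since $K\le L\le d$, taking logarithms gives $8r/\log K\ge L-O(K\log d)$. This is at least $L/2$ when $c$ is small enough, which proves Proposition 4. ∎

The weight was used only to bound $\eta$. If the $g_j$ have degree at most $d$, there are no wide conjunctions. If each certificate uses at most $2^d$ distinct conjunctions, then no wide one survives, except with probability $N2^d(4/5)^{t/2}$. In both cases the proof goes through with $\eta=0$.

### 2.5 Combinatorial rectangles

For Theorem 3, let all sides after the first $K$ be full. Put $\nu=\lfloor m/4\rfloor$, and take the certificate for the upper bound when the first $K$ sides have size $2\nu$. Partition each of these $K$ alphabets independently into $Y,V,V',O$ as above. A wide conjunction again survives with probability at most $(4/5)^{t/2}$.

A seed is good if its first $K$ letters all lie in the parts $V$, which has probability at least $5^{-K}$. We fix the partitions as before, and apply Lemma 5 to the $K$-sets of letters of the good seeds, regarding the alphabets as disjoint.

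Use a separate bijection $\sigma$ in each alphabet. Substitute $(1+\xi)/2$ on $V$ and $(1-\xi_\sigma)/2$ on $V'$. The volume is then constant. Seeds with a letter in $O$ contribute zero to the hitting probability. The others contribute as in (5), with $T$ the set of their letters in $V\cup V'$.

Here $B$ has at most one letter from each alphabet, so the terms with $B\neq\emptyset$ contribute at most $1/\nu\le5\delta$. Inequality (4) holds with $4\delta$ in place of $3\delta$, and the final calculation is unchanged. ∎

## 3 The upper bound

We now prove Theorem 2 and the upper bound of Theorem 1. The two constructions differ only in their last level.

### 3.1 Rules for certificates

We write $f\preceq f'$ for a certified inequality. Certificates can be added, and then their weights add. They can be multiplied, and since $\|gg'\|\le\|g\|\|g'\|$, their weights at most multiply. They can also be averaged, even by an integral, because the functions with a certificate of weight at most $w$ form a compact convex set.

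A conjunction is its own square. If $C'$ has all the literals of $C$, then $C-C'$ is its own square. Hence $0\preceq C'\preceq C\preceq1$.

Let $z$ be a nonnegative combination of variables $x_i$ and the constant 1. Then
$$0\preceq e^{-z}\preceq1\qquad\text{and}\qquad z^ie^{-z}\preceq i!.\tag{6}$$
The first holds with constant weight. Indeed $e^{-cx_i}$ is an average of $1$ and $1-x_i$, so $e^{-z}$ is an average of conjunctions and zero. The second follows from
$$1-e^{-z}\sum_{j\le i}\frac{z^j}{j!}=\frac{z^{i+1}}{i!}\int_0^1\tau^ie^{-\tau z}\,d\tau.$$
We will account for the weights in Section 3.6.

### 3.2 The hash function

Let $M=N^6$, $\Omega=[N]\times[M]$, $b=\lceil3\log N\rceil$ and $\rho=2^{-b}$. We generate a set $R\subseteq\Omega$ containing each pair with probability $\rho$. The hash value of key $i$ is
$$h(i)=\min\{v\mid(i,v)\in R\},$$
or $M+1$ if there is no such pair. Ties are broken by key.

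**Levels.** Let $a=\lceil C(L+k\log(2k)+\log\log N)\rceil$ for a large constant $C$. We use the threshold $m^*=a^{25}$ for Theorem 2, and $m^*=\sqrt d\ge a^{25}$ for Theorem 1.

Start with $m_0=2^b$. While $m_{j-1}>m^*$, put $b_j=\lfloor(\log m_{j-1})/5\rfloor$ and $m_j=m_{j-1}/2^{b_j}$. When $m_{j-1}\le m^*$, we put $J=j$, $b_J=\log m_{J-1}$ and $m_J=1$. Then $\sum_jb_j=b$, and for $j<J$,
$$m_{j-1}\le m_j^{5/4}\qquad\text{and}\qquad m_j\ge a^{20}.$$

A $5k$-independent *mask* assigns $b$ bits to each pair, split into pieces of lengths $b_1,\dots,b_J$. Level $j$ has its own seed and assigns $b_j$ bits to each pair. A pair *passes* level $j$ if these bits equal the $j$th piece of its mask. It is in $R$ if it passes all levels. Because of the mask, membership in $R$ is exactly $5k$-independent.

Write $q_j=2^{-b_j}$. We say that level $j$ is *$(s,\gamma)$-accurate* if the following holds for every mask and every set $Q$ of at most $k$ pairs. Conditioned on $Q$ passing, every $[-1,1]$-valued function of the pass indicators of $s$ other pairs has expectation within $\gamma$ of its value under independent passing with probability $q_j$.

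For this it suffices that any $(k+s)b_j$ of the level's bits are within statistical distance $\gamma q_j^k/8$ of uniform. By [1, 15], this can be achieved explicitly with a seed of
$$O\big((k+s)b_j+\log(1/\gamma)+\log\log N\big)\tag{7}$$
bits. We choose the levels as follows.

- *Levels $j<J$.* Let $s$ be the least even integer with $m_j^{s/4}\ge2^{7a}$, and note that $s\le a$. The level is $(s,\gamma)$-accurate with $\gamma=m_j^{-s}2^{-7a}$.
- *Last level for Theorem 2.* It is $(s,\gamma)$-accurate with $s=2a$ and $\gamma=4^{-s}(s+1)^{-1}(sm_{J-1})^{-s}$.
- *Last level for Theorem 1.* The seed selects a function from a table. Consider any mask and any disjoint $Q,B$ with $|Q|\le k$ and $|B|\le am_{J-1}$. Conditioned on $Q$ passing, we require that no pair of $B$ passes with probability $(1-q_J)^{|B|}\pm2^{-a}$.

For the table, only the mask values on $Q\cup B$ matter, so there are $N^{O(am_{J-1})}$ requirements. By Hoeffding's inequality, a random table of $O(4^aq_J^{-2k}am_{J-1}\log N)$ functions meets them all with positive probability.

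### 3.3 The error at one level

Fix $Y$ and $n$, and work on the domain $\{X\supseteq Y,\ |X|=n\}$. Fix a set $Q$ of at most $k$ pairs. We want the probability that $R$ avoids a set $B\subseteq\Omega\setminus Q$ that depends on $X$. We assume that the indicator $x_e$ of $e\in B$ is a constant or one of the variables $x_i$. For $A\subseteq\Omega\setminus Q$, put $Z_A=\sum_{e\in A}x_e$.

Fix the mask and condition on $Q\subseteq R$. The levels remain independent. Let $Z_j$ count the pairs of $B$ that pass levels $1,\dots,j$.

**Tests.** For $m\ge64$, an *$m$-test* is a function
$$\varphi(z)=\sum_ic_i(1-p_i)^z,\qquad\sum_i|c_i|\le9^a,\qquad0\le p_i\le8/m,$$
such that $0\preceq\varphi(Z_A)\preceq1$ with weight $N^{O(a)}$ for every $A$.

An ordinary analysis would split into cases according to whether too many pairs have passed. To do this within a certificate, we use the smooth cutoff
$$\chi_m(z)=\sum_{i=a}^{2a}\binom{2a}iy^i(1-y)^{2a-i},\qquad y=e^{-4z/(am)}.$$

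**Lemma 7.** *The function $\chi_m$ is an $m$-test. For $Z=Z_A$,*
$$\chi_m(Z)\preceq4^ae^{-4Z/m}\qquad\text{and}\qquad\chi_m(Z)Z^i\preceq4^a\,i!\,(m/4)^i.\tag{8}$$
*If $Z^*$ is binomial with mean at most $am/64$, then $\mathsf E[1-\chi_m(Z^*)]\le2^{-a}$.*

**Proof.** As a polynomial in $y$, the cutoff has degree at most $2a$ and absolute coefficient sum at most $3^{2a}$. Both $\chi_m$ and $1-\chi_m$ are nonnegative combinations of the products $y^i(1-y)^{2a-i}$. So is $\binom{2a}ay^a-\chi_m$, by the union bound over sets of $a$ successes. Hence (6) gives the first claim and (8).

Finally, $1-\chi_m(z)\le4^a(1-y)^a\le(16z/(am))^a$, and $\mathsf E(Z^*)^a\le(\mathsf EZ^*+a)^a$. The last expectation in the lemma is therefore at most $(1/4+16/m)^a\le2^{-a}$. ∎

Call $\varphi$ *admissible at level $j$* if $j<J$ and $\varphi$ is an $m_j$-test, or if $j=J$ and $\varphi(z)=[z=0]$. For $j\ge1$, define
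$$\bar\varphi(z)=\mathsf E\,\varphi(\mathrm{Bin}(z,q_j)).$$
This operation turns $(1-p)^z$ into $(1-pq_j)^z$, and $\bar\varphi(Z_A)$ is an average of functions $\varphi(Z_{A'})$. Thus $\bar\varphi$ is an $m_{j-1}$-test.

**Lemma 8.** *Fix the outcome of the levels before $j$. Let $Z=Z_{j-1}$ and $\chi=\chi_{m_{j-1}}(Z)$. For $\varphi$ admissible at level $j$, the error $D=\mathsf E\,\varphi(Z_j)-\bar\varphi(Z)$ satisfies $\pm\chi D\preceq2^{-a}$.*

**Proof.** Write $q=q_j$. There is one case for each kind of level.

*Levels $j<J$.* Write $m=m_j$. First consider a single term $(1-p)^z=e^{-\lambda z}$, where $\lambda\le16/m$. By Taylor's formula,
$$e^{-\lambda Z_j}=e^{-\lambda qZ}\sum_{i<s}\frac{(-\lambda)^i(Z_j-qZ)^i}{i!}+\frac{\lambda^s(Z_j-qZ)^s}{(s-1)!}\int_0^1(1-\tau)^{s-1}e^{-\lambda((1-\tau)qZ+\tau Z_j)}\,d\tau.$$
Since $s$ is even, (6) certifies that the remainder lies between $0$ and $\lambda^s(Z_j-qZ)^s$.

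Let $\mu_i=\mathsf E(Z_j-qZ)^i$, and let $\mu_i^*$ be its value under independent passing. Expand both as sums over $i$-tuples of pairs. Comparing coefficients gives
$$\pm(\mu_i-\mu_i^*)\preceq\gamma Z^i\quad(i\le s),\qquad\mu_s^*\preceq s^sZ^{s/2}.$$
For the second bound, note that only tuples with at most $s/2$ distinct pairs contribute to $\mu_s^*$. Each has the same set of pairs as some $(s/2)$-tuple, and each $(s/2)$-tuple accounts for at most $s^s$ of them.

So the error for this term is certified to be within
$$\gamma\sum_{i\le s}(\lambda Z)^i+(\lambda s)^sZ^{s/2}$$
of zero. Multiply by $\chi$, and use (8) with $m_{j-1}\le m^{5/4}$ and $s\le a\le m^{1/20}$. The result is at most
$$4^a\Big(\gamma m^s+\big(16s^{3/2}m^{-3/8}\big)^s\Big)\le4^a\big(\gamma m^s+m^{-s/4}\big)\le2\cdot4^a\,2^{-7a}.$$
Summing over the terms of $\varphi$ costs a factor $9^a$, which leaves less than $2^{-a}$.

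*Last level for Theorem 2.* Here $q=1/m_{J-1}$. Order the pairs that pass all levels. Inclusion–exclusion gives
$$[Z_J=0]=\sum_{i<s}(-1)^i\binom{Z_J}i+\sum_{e_1<\dots<e_s}x_{e_1}\cdots x_{e_s}\prod_{e<e_1}(1-x_e),$$
where all indices range over these pairs. The remainder is certified to lie between $0$ and $\binom{Z_J}s$. Comparing coefficients as before,
$$\pm D\preceq\gamma\sum_{i\le s}Z^i+(qZ)^s/s!.$$
By (8), we get $\pm\chi D\preceq4^a(4^{-s}+4^{-s})\le2^{-a}$.

*Last level for Theorem 1.* Write $m=m_{J-1}$. Read $x_e$ for the pairs that passed the earlier levels, one at a time, and stop if more than $am$ ones are found. This decision tree has $N^{O(am)}$ leaves. They are conjunctions that sum to 1.

On a leaf $C$ where all pairs were read, $D$ is a constant of absolute value at most $2^{-a}$, by the choice of the table. Hence $\pm C\chi D\preceq2^{-a}C$. On a leaf where we stopped, we use $\pm D\preceq1$ and (8) to get
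$$\pm C\chi D\preceq4^aCe^{-4Z/m}\preceq4^ae^{-4a}C\preceq2^{-a}C.$$
Summing over the leaves completes the proof. ∎

### 3.4 Adding level errors

Let $\alpha(Q,B)=\Pr[R\cap B=\emptyset\mid Q\subseteq R]$. From now on we assume that, for every $u$, the size of $B\cap([N]\times[u])$ is constant on the domain.

**Lemma 9.** *Let $\mu=\rho|B|$ and $\varepsilon=2^{J+1-a}+e^{1-a/64}$. Then:*

*(a) $\pm\big(\alpha(Q,B)-(1-\rho)^{|B|}\big)\preceq\varepsilon$.*

*(b) If $\mu\ge1$, then $0\preceq\alpha(Q,B)\preceq(16k^2/\mu)^{2k}$. The same bounds hold for $(1-\rho)^{|B|}$.*

**Proof.** For (a), it suffices to treat each fixed mask and then average. Suppose first that $\mu\le a/64$. Let $Z_j^*\sim\mathrm{Bin}(|B|,\rho m_j)$. We show by induction that, for all $\varphi$ admissible at level $j$,
$$\pm\big(\mathsf E\,\varphi(Z_j)-\mathsf E\,\varphi(Z_j^*)\big)\preceq\varepsilon_j:=(2^{j+1}-2)2^{-a}.$$
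This is trivial for $j=0$. In the notation of Lemma 8, we have $\pm D\preceq1$, so
$$\pm D=\pm\chi D\pm(1-\chi)D\preceq2^{-a}+(1-\chi).$$
Average over the earlier levels. The induction hypothesis for the cutoff, together with Lemma 7, gives $\mathsf E[1-\chi]\preceq2^{-a}+\varepsilon_{j-1}$. The induction hypothesis for $\bar\varphi$ costs another $\varepsilon_{j-1}$. The total is $2\varepsilon_{j-1}+2^{1-a}=\varepsilon_j$. The case $j=J$ gives (a).

If $\mu>a/64$, choose $B'=B\cap([N]\times[u])$ with $\rho|B'|\in[a/64-1,a/64]$. This is possible since $\rho N\le1$. Then $0\preceq\alpha(Q,B)\preceq\alpha(Q,B')\preceq\varepsilon$, and also $(1-\rho)^{|B|}\le\varepsilon$.

For (b), we leave the mask random and put $Z=|R\cap B|$. We have $\mu^{4k}[Z=0]\preceq(Z-\mu)^{4k}$, since the difference is $(1-[Z=0])(Z-\mu)^{4k}$. Given $Q\subseteq R$, the other pairs are $4k$-independent. Thus $\mathsf E(Z-\mu)^{4k}$ is the binomial moment, which is constant on the domain and at most $(4k)^{4k}\mu^{2k}$. The same argument applies under full independence. ∎

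### 3.5 Bottom-k samples

Let $\ell=|Y|$. We may assume $n>\ell$. For a vector $\mathbf v=(v_y)\in[M]^Y$ with maximum $v$, put $Q=\{(y,v_y)\mid y\in Y\}$ and
$$B^-=\{(y,u)\mid y\in Y,\ u<v_y\}\cup\big((X\setminus Y)\times[v]\big).$$
Define $B^+$ in the same way with $[v-1]$ in place of $[v]$. These two sets resolve all ties against $Y$ and in favor of $Y$, respectively. Comparing conjunctions seed by seed gives
$$\sum_{\mathbf v}\rho^\ell\alpha(Q,B^-)\ \preceq\ p_Y\ \preceq\ \sum_{\mathbf v}\rho^\ell\alpha(Q,B^+)+\Pr[\exists y\in Y:h(y)>M].\tag{9}$$
The last term does not depend on $X$. Since $\rho M\ge N^3/2$, it is at most $N^{-3k}$ by Lemma 9(b).

**The ideal sums.** Replace each $\alpha(Q,B)$ by $(1-\rho)^{|B|}$. The sums then describe independent geometric hash values. We view these as exponential variables of rate $\lambda=-\ln(1-\rho)$, rounded up.

Before rounding, $Y$ comes first with probability $1/\binom n\ell$. Shifting the variables of $X\setminus Y$ by $1$ changes this by a factor of at most $e^{\lambda N}=1+O(N^{-2})$, and such shifts cover the effect of rounding. The restriction to values at most $M$ loses at most $ke^{-\rho M}$. So both ideal sums are $(1\pm\delta/4)/\binom n\ell$.

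**The error in the sums.** Put $H=2^{15}k^6\delta^{-1/\ell}$ and $v_0=\lceil H/(\rho n)\rceil$, so that $H\le\rho nv_0\le2H$. By Lemma 9(a), the vectors with $v\le v_0$ contribute an error of at most
$$\varepsilon(2H/n)^\ell=\varepsilon\,(2^{16}k^6)^\ell\,\delta^{-1}n^{-\ell}\le\delta n^{-\ell}/8.$$
The last step uses $J=O(\log\log N)$ and the choice of $a$.

Now suppose $2^iv_0<v\le2^{i+1}v_0$ with $i\ge0$. Both $B^-$ and $B^+$ have at least $(n-\ell+1)(v-1)\ge n(v-1)/k$ pairs, so $\mu\ge2^iH/k$. By Lemma 9(b), these vectors contribute an error of at most
$$\Big(\frac{2^{i+2}H}{n}\Big)^\ell\Big(\frac{16k^3}{2^iH}\Big)^{2\ell}=2^{-(i+5)\ell}\,\delta n^{-\ell}.$$
The sum over $i$ is at most $\delta n^{-\ell}/16$.

Since $n^{-\ell}\le1/\binom n\ell$, all the errors in (9) add up to less than $\delta/\binom n\ell$. This certifies (1).

### 3.6 Summing up

**Weight.** Apart from the table level, each inequality above is built by sums and averages from products of $O(a)$ factors of weight $N^{O(1)}$, with coefficients totalling $N^{O(a)}$. The induction in Lemma 9 uses its hypothesis twice per level, which costs a factor $2^J$. The total weight is thus $N^{O(a)}=2^{O(\log^3N)}$. With the table it is $N^{O(a\sqrt d)}\le2^d$.

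**Seed length.** The mask takes $O(k\log N)$ bits. By (7), a level $j<J$ takes $O(kb_j+\log m_j+a)$ bits. The numbers $\log m_j$ decrease geometrically, so these levels take $O(k\log N+Ja)$ bits in total. Since $k\le\log N$ and $J=O(\log\log N)$, this is $O(k\log N+JL)$.

For Theorem 1, the table level takes $O(k\log N)$ bits, and $J=O(\log(2+\log N/\log d))$. As $L\le\log N$,
$$L\log\Big(2+\frac{\log N}{\log d}\Big)\le L\log\frac{\log N}L+L\log\Big(2+\frac L{\log d}\Big).$$
The first term on the right is $O(\log N)$. This completes the proof of Theorem 1. ∎

For Theorem 2, the last level takes $O(a\log a)$ bits by (7). The total is
$$O(k\log N+L\log\log N)=O(k\log N+L\log L).$$
To compute $h(i)$, we try $v=1,\dots,M$, evaluating the mask and the levels at $(i,v)$. This takes polynomial time and space linear in the seed, which completes the proof of Theorem 2. ∎

## References

[1] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.

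[2] R. Alweiss, S. Lovett, K. Wu, J. Zhang. Improved bounds for the sunflower lemma. *Annals of Mathematics*, 2021.

[3] A. Broder, M. Charikar, A. Frieze, M. Mitzenmacher. Min-wise independent permutations. *J. Comput. Syst. Sci.*, 2000.

[4] L. E. Celis, O. Reingold, G. Segev, U. Wieder. Balls and bins: smaller hash families and faster evaluation. *SIAM J. Comput.*, 2013.

[5] X. Chen, S. Huang, X. Li. Explicit min-wise hash families with optimal size. arXiv:2510.10431.

[6] X. Chen, S. Huang, X. Li, H. Wang. Bounded independence for $k$-min-wise hashing: tight bounds and limitations of structured hashing. arXiv:2607.27157.

[7] G. Feigenblat, E. Porat, A. Shiftan. Exponential time improvement for min-wise based algorithms. *SODA*, 2011.

[8] P. Gopalan, R. Meka, O. Reingold, L. Trevisan, S. Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. *FOCS*, 2012.

[9] P. Gopalan, A. Yehudayoff. Concentration for limited independence via inequalities for the elementary symmetric polynomials. *Theory of Computing*, 2020.

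[10] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.*, 2001.

[11] W. Hoza, E. Pyne, S. Vadhan. Limitations of the Impagliazzo–Nisan–Wigderson pseudorandom generator against permutation branching programs. *Algorithmica*, 2024.

[12] R. Impagliazzo, N. Nisan, A. Wigderson. Pseudorandomness for network algorithms. *STOC*, 1994.

[13] P. Indyk. A small approximately min-wise independent family of hash functions. *J. Algorithms*, 2001.

[14] H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica*, 1992.

[15] J. Naor, M. Naor. Small-bias probability spaces: efficient constructions and applications. *SIAM J. Comput.*, 1993.

[16] M. Pătraşcu, M. Thorup. On the $k$-independence required by linear probing and minwise independence. *ACM Trans. Algorithms*, 2016.

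[17] M. Saks, A. Srinivasan, S. Zhou, D. Zuckerman. Low discrepancy sets yield approximate min-wise independent permutation families. *Inform. Process. Lett.*, 2000.

[18] G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. *FOCS*, 2008.

[19] M. Thorup. Bottom-$k$ and priority sampling, set similarity and subset sums with minimal independence. *STOC*, 2013. arXiv:1303.5479.

[20] H. Wang. Limited independence suffices for large-$k$ min-wise hashing. arXiv:2607.10255.
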